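\documentclass{amsart}
\usepackage{amsmath, amsfonts, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of a theorem of Ellard and \v{S}migoc]{A short proof of the Ellard--\v{S}migoc theorem on diagonal elements of nonnegative matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a spectrum which, except for its Perron eigenvalue, lies in the closed left half-plane. Ellard and \v{S}migoc determined the possible diagonals of a nonnegative matrix with this spectrum, and showed that each of them is attained by a companion matrix plus a diagonal matrix. We give a short, self-contained proof of their theorem. The characteristic polynomial is built up in a Newton basis, one real factor at a time. At each step only one coefficient can acquire the wrong sign, and a greedy choice of the next factor prevents this.
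\end{abstract}

\maketitle

\section{Introduction}

A list $\sigma:=(\lambda_1,\lambda_2,\ldots,\lambda_n)$ of complex numbers is called \emph{realisable} when some entrywise nonnegative matrix has spectrum $\sigma$. The \emph{Nonnegative Inverse Eigenvalue Problem} asks which lists have this property. A realisable list is self-conjugate, and its power sums
\[
	s_k(\sigma):=\sum_{i=1}^n\lambda_i^k
\]
are nonnegative, since they are the traces of the powers of a realising matrix.

Sule\v{i}manova \cite{Suleimanova} proved that a real list with exactly one positive entry is realisable as soon as $s_1(\sigma)\geq0$. The companion matrix of such a list is in fact nonnegative (see Perfect \cite{Perfect} and Friedland \cite{Friedland}). Laffey and \v{S}migoc settled the corresponding complex problem:

\begin{theorem}[\cite{LS}]\label{thm:LS}
	A self-conjugate list $\sigma:=(\rho,\lambda_2,\ldots,\lambda_n)$, with $\rho\geq0$ and $\mathrm{Re}\,\lambda_i\leq0$ for $i\geq2$, is realisable if and only if $s_1(\sigma)\geq0$ and $s_1(\sigma)^2\leq ns_2(\sigma)$.
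\end{theorem}

Ellard and \v{S}migoc \cite{ES} went on to find all the diagonals which a matrix realising such a list can have. Their result is Theorem \ref{thm:main} below. To prove it, they express the entries of a candidate matrix in closed form, using symmetric functions of truncated lists, and then estimate the entries of odd and even index separately. The estimates rest on two further papers, one on Newton-like inequalities \cite{ESNewton} and one on an extension of the Hermite--Biehler theorem \cite{ESHermite}. Julio and Soto \cite{JS} later gave a simple construction when $\lambda_2,\ldots,\lambda_n$ lie in the sector $|\mathrm{Im}\,z|\leq-\sqrt3\,\mathrm{Re}\,z$. There the condition on $s_2$ in Theorem \ref{thm:main} is redundant, and the realising matrices are of a different form.

In this paper, we prove the whole of Theorem \ref{thm:main}, including the form of the realising matrix, from two elementary lemmas on multiplying polynomials. None of the results quoted above is used.

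Several ingredients come from earlier work. The matrix and the preliminary facts in Section \ref{sec:statement} are those of \cite{ES}. The principle that the first two non-leading coefficients control the signs of all the others is, for the monomial basis, the key lemma of \cite{LS}, and we claim nothing new in that case. Adjoining one conjugate pair at a time to a realisable list goes back at least to \v{S}migoc \cite{Smigoc}, and is also the method of \cite{JS}. What we add is to carry out such an induction in the Newton basis determined by the diagonal, and to show that the pairs can always be put in an order for which it succeeds. The latter is a diminishing-returns argument, of the kind familiar from greedy algorithms.

\section{Statement of main result}\label{sec:statement}

The theorem to be proved is the following.

\begin{theorem}[Ellard and \v{S}migoc \cite{ES}]\label{thm:main}
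	Suppose that $\sigma:=(\rho,\lambda_2,\ldots,\lambda_n)$ is self-conjugate, with $\rho\geq0$ and $\mathrm{Re}\,\lambda_i\leq0$ for $i\geq2$, and that $\Delta:=(a_1,\ldots,a_n)$ satisfies $a_1\geq a_2\geq\cdots\geq a_n\geq0$. A nonnegative matrix with spectrum $\sigma$ and diagonal $\Delta$ exists if and only if
	\begin{equation}\label{eq:conditions}
		s_1(\Delta)=s_1(\sigma)\qquad\text{and}\qquad s_2(\Delta)\leq s_2(\sigma).
	\end{equation}
	When it exists, it can be chosen of the form
	\begin{equation}\label{eq:A}
		A:=\begin{bmatrix}
			a_1 & 1 & & & \\
			& a_2 & 1 & & \\
			& & \ddots & \ddots & \\
			& & & a_{n-1} & 1 \\
			b_n & b_{n-1} & \cdots & b_2 & a_n
		\end{bmatrix}.
	\end{equation}
\end{theorem}

Taking every $a_i$ equal to $s_1(\sigma)/n$ gives the sufficiency part of Theorem \ref{thm:LS}. The case $n=1$ is trivial, so we assume from now on that $n\geq2$.

The \emph{Newton basis} associated with $\Delta$ consists of the polynomials
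\[
	N_0:=1,\qquad N_k:=(x-a_1)(x-a_2)\cdots(x-a_k)\quad(1\leq k\leq n).
\]
They satisfy
\begin{equation}\label{eq:shift}
	xN_k=N_{k+1}+a_{k+1}N_k\qquad(0\leq k<n).
\end{equation}
The $b_j$ are read off from the characteristic polynomial of $A$ in this basis:

\begin{lemma}\label{lem:charpol}
	For any real $b_2,\ldots,b_n$, the matrix \eqref{eq:A} has characteristic polynomial
	\[
		P:=N_n-b_2N_{n-2}-b_3N_{n-3}-\cdots-b_nN_0.
	\]
\end{lemma}
\begin{proof}
	By \eqref{eq:shift}, $(xI-A)(N_0,\ldots,N_{n-1})^T=(0,\ldots,0,P)^T$. Since $N_0=1$, we may replace the first column of $xI-A$ by $(0,\ldots,0,P)^T$ without changing the determinant. The minor complementary to $P$ is triangular, with every diagonal entry equal to $-1$. Hence the determinant is $(-1)^{n+1}P\,(-1)^{n-1}=P$.
\end{proof}

Taking the traces of a matrix and of its square gives the next observation.

\begin{observation}\label{obs:trace}
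	If a real matrix $(m_{ij})$ has spectrum $\sigma$ and diagonal $\Delta$, then
	\[
		s_1(\sigma)=s_1(\Delta)\qquad\text{and}\qquad s_2(\sigma)=s_2(\Delta)+2\sum_{i<j}m_{ij}m_{ji}.
	\]
\end{observation}

In particular, the conditions \eqref{eq:conditions} are necessary. For the matrix \eqref{eq:A}, the sum $\sum_{i<j}m_{ij}m_{ji}$ equals $b_2$.

\section{Computing the $b_i$ one factor at a time}

A monic real polynomial $h$ of degree $d$, where $1\leq d\leq n$, has a unique expansion
\[
	h=N_d-b_1(h)N_{d-1}-b_2(h)N_{d-2}-\cdots-b_d(h)N_0.
\]
We put $b_j(h):=0$ for $j>d$, and we call $h$ \emph{good} if $b_j(h)\geq0$ for all $j\geq1$. The coefficient of $x^{d-1}$ shows that
\begin{equation}\label{eq:b1}
	b_1(h)=(\text{sum of the roots of }h)-(a_1+\cdots+a_d).
\end{equation}

When a good polynomial is multiplied by one with nonnegative coefficients, only the first few $b_j$ can become negative:

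\begin{lemma}\label{lem:tail}
	Let $h$ be good, of degree $d$, and let $\phi$ be a monic polynomial of degree $e\leq n-d$ with nonnegative coefficients. Then $b_j(h\phi)\geq0$ for all $j>e$.
\end{lemma}
\begin{proof}
	Since the $a_i$ are nonnegative, repeated use of \eqref{eq:shift} shows that, for $0\leq k\leq d$, the product $\phi N_k$ is a nonnegative combination of $N_k,\ldots,N_{k+e}$. Now
	\begin{equation}\label{eq:product}
		h\phi=\phi N_d-\sum_{j=1}^db_j(h)\,\phi N_{d-j}.
	\end{equation}
	The first term on the right involves no $N_k$ with $k<d$. For such $k$, the coefficient of $N_k$ in $h\phi$ is therefore nonpositive, and this coefficient is $-b_{d+e-k}(h\phi)$.
\end{proof}

For quadratic $\phi$, this leaves $b_1$ and $b_2$. The first is given by \eqref{eq:b1}, and the second by the following lemma.

\begin{lemma}\label{lem:b2}
	Let $h$ be a monic real polynomial of degree $d$, where $1\leq d\leq n-2$, and let $\phi:=x^2+px+q$ be real. Then
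	\[
		b_2(h\phi)-b_2(h)=a_da_{d+1}+(p+a_d+a_{d+1})\bigl(b_1(h)-a_{d+1}\bigr)-q.
	\]
\end{lemma}
\begin{proof}
	For $0\leq k\leq d$, two applications of \eqref{eq:shift} give
	\[
		\phi N_k=N_{k+2}+(p+a_{k+1}+a_{k+2})N_{k+1}+\phi(a_{k+1})N_k.
	\]
	Comparing the coefficients of $N_d$ in the identity \eqref{eq:product}, we obtain
	\[
		-b_2(h\phi)=\phi(a_{d+1})-(p+a_d+a_{d+1})b_1(h)-b_2(h).
	\]
	Finally, $\phi(a_{d+1})=(p+a_d+a_{d+1})a_{d+1}-a_da_{d+1}+q$.
\end{proof}

\section{Proof of main result}

\begin{proof}[Proof of Theorem \ref{thm:main}]
	Observation \ref{obs:trace} gives necessity. Assume \eqref{eq:conditions}, and put
	\[
		f:=(x-\rho)(x-\lambda_2)\cdots(x-\lambda_n).
	\]
	By \eqref{eq:b1}, $b_1(f)=0$. So, by Lemma \ref{lem:charpol}, the matrix \eqref{eq:A} with $b_j:=b_j(f)$ has spectrum $\sigma$, and Observation \ref{obs:trace} gives
	\begin{equation}\label{eq:final}
		2b_2(f)=s_2(\sigma)-s_2(\Delta)\geq0.
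	\end{equation}
	It remains to show that $f$ is good.

	By the hypothesis on the $\lambda_i$, we can write $f/(x-\rho)$ as a product of factors of the forms $x+p$ and $x^2+px+q$, with $p,q\geq0$. A \emph{partial product} will mean $x-\rho$ multiplied by some of these factors. If $h$ is a partial product of degree $d$, let $\pi(h)\geq0$ be the sum of the coefficients $p$ over the factors not used in $h$. The roots of $h$ sum to $s_1(\sigma)+\pi(h)=s_1(\Delta)+\pi(h)$, so \eqref{eq:b1} becomes
	\begin{equation}\label{eq:b1partial}
		b_1(h)=\pi(h)+a_{d+1}+\cdots+a_n\geq0.
	\end{equation}
	In particular, $x-\rho$ is good. Hence it is enough to prove that \emph{every good partial product $h_0\neq f$ has an unused factor $\phi$ for which $h_0\phi$ is good.}

	Suppose that this fails for some $h_0$, and let $\phi_1,\ldots,\phi_m$ be its unused factors, where $m\geq1$. By \eqref{eq:b1partial} and Lemma \ref{lem:tail}, $b_j(h_0\phi_i)$ can be negative only when $j=2$ and $\phi_i$ is quadratic. Thus every $\phi_i$ is quadratic, and
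	\begin{equation}\label{eq:stuck}
		b_2(h_0\phi_i)<0\leq b_2(h_0)\qquad(1\leq i\leq m).
	\end{equation}

	For a partial product $h$ of degree $d$ and an unused factor $\phi=x^2+px+q$, Lemma \ref{lem:b2} and \eqref{eq:b1partial} give
	\begin{equation}\label{eq:gain}
	\begin{split}
		b_2(h\phi)-b_2(h)={}&a_da_{d+1}-q\\
		&+(p+a_d+a_{d+1})\bigl(\pi(h)+a_{d+2}+\cdots+a_n\bigr).
	\end{split}
	\end{equation}
	The three quantities $a_d$, $a_{d+1}$ and $\pi(h)+a_{d+2}+\cdots+a_n$ are nonnegative, and none of them increases when further factors are included in $h$. Since $p\geq0$, the same is true, for fixed $\phi$, of the sum $a_da_{d+1}+(p+a_d+a_{d+1})(\pi(h)+a_{d+2}+\cdots+a_n)$. So \eqref{eq:gain} does not increase as $h$ grows. Writing $h_i:=h_0\phi_1\cdots\phi_i$ and using \eqref{eq:stuck}, we deduce that
	\[
		b_2(h_i)-b_2(h_{i-1})\leq b_2(h_0\phi_i)-b_2(h_0)<0\qquad(1\leq i\leq m).
	\]
	Therefore $b_2(f)=b_2(h_m)\leq b_2(h_1)<0$, which contradicts \eqref{eq:final}.
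\end{proof}

\begin{remark}
	The assumption $a_1\geq\cdots\geq a_n$ was used only for the monotonicity of \eqref{eq:gain}. The last example of \cite{ES} shows that, without it, the matrix \eqref{eq:A} may have a negative entry.
\end{remark}

The proof yields a simple procedure: begin with $x-\rho$, and repeatedly multiply by any unused factor which keeps $b_2$ nonnegative. Our closing example shows that the factors cannot be taken in an arbitrary order.

\begin{example}
	Take $\sigma:=(8,5i,-5i,-2+i,-2-i)$ and $\Delta:=(2,1,1,0,0)$. Both lists sum to $4$, and $s_2(\Delta)=6\leq20=s_2(\sigma)$. We begin with $x-8=N_1-6N_0$. The factor $x^2+25$ cannot come next, because
	\[
		(x-8)(x^2+25)=N_3-4N_2+8N_1-174N_0
	\]
	is not good. In the other order, we find
	\begin{align*}
		(x-8)(x^2+4x+5)&=N_3-32N_1-102N_0,\\
		(x-8)(x^2+4x+5)(x^2+25)&=N_5-7N_3-166N_2-1138N_1-2958N_0.
	\end{align*}
	Both of these are good, and the resulting matrix with spectrum $\sigma$ is
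	\[
		A=\begin{bmatrix}
			2&1&0&0&0\\
			0&1&1&0&0\\
			0&0&1&1&0\\
			0&0&0&0&1\\
			2958&1138&166&7&0
		\end{bmatrix}.
	\]
\end{example}

\end{document}
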